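\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{rk}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Parabolic domains with real analytic boundary]{Parabolic Domains in $\C^2$ with Real Analytic Levi--flat Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed real analytic Levi--flat hypersurface which divides $\C^2$ into two domains, neither of which carries a nonconstant plurisubharmonic function that is bounded above. Hence such functions cannot be used to rule out Fatou--Bieberbach domains with real analytic boundary; the existence of the latter is not decided here. The construction rests on merging the fibres of a rational function by a perturbation which, on a large ball, is only a change of coordinates.
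\end{abstract}

\maketitle

\section{Introduction}

A Fatou--Bieberbach domain is a proper subdomain of $\C^n$ which is biholomorphic to $\C^n$. Stens\o nes \cite{St} found such domains with $\mathcal C^\infty$ boundary, and it is an open problem whether the boundary can be real analytic (see Forstneri\v c--Kutzschebauch \cite[Section 4]{FK}).

The basic restriction on the boundary comes from potential theory. A Fatou--Bieberbach domain is pseudoconvex and \emph{parabolic}, i.e., every plurisubharmonic function on it which is bounded above is constant. This excludes strictly pseudoconvex boundary points, so in $\C^2$ a smooth boundary has to be Levi--flat. A real analytic Levi--flat hypersurface is locally the zero set of a pluriharmonic function. One may therefore hope to patch these local functions into a nonconstant bounded plurisubharmonic function, and so to solve the problem in the negative.

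Familiar examples support this hope. Bounded pseudoconvex domains with smooth boundary have bounded plurisubharmonic exhaustion functions, by Diederich--Forn\ae ss \cite{DF}. The sublevel sets of the Green function of a H\'enon map have real analytic boundary and are increasing unions of biholomorphic images of the ball (see Forn\ae ss \cite{Fo}), but the Green function is bounded on them. The Levi--flat bounded domain of Adachi \cite{Ad}, which lies in a projective surface, has only constant bounded holomorphic functions, and yet it is hyperconvex.

\medskip

We consider the question whether a pseudoconvex domain in Euclidean space, bounded by a real analytic hypersurface, can be parabolic. To our knowledge no example was known. We show that this happens already in $\C^2$, and on both sides of the hypersurface at once.

\begin{thm}\label{thm:main}
There is a closed, connected, nonsingular, real analytic Levi--flat hypersurface $S\subset\C^2$ such that
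\begin{enumerate}[label=(\roman*)]
\item $\C^2\setminus S$ consists of two pseudoconvex domains $\Omega^+$ and $\Omega^-$, each with boundary $S$,
\item every plurisubharmonic function on $\Omega^+$ or on $\Omega^-$ which is bounded above is constant, and
\item every leaf of the Levi foliation is dense in $S$.
\end{enumerate}
\end{thm}

Products with $\C^{n-2}$ give the same statement in $\C^n$ for every $n\geq2$. The theorem falls short of the problem on Fatou--Bieberbach domains: we do not claim that $\Omega^\pm$ is biholomorphic to $\C^2$. It shows that pseudoconvexity and parabolicity alone cannot lead to a negative answer, in any dimension.

\medskip

The hypersurface is a limit of real algebraic hypersurfaces $\{|Q_j|=1\}$, with $Q_j$ rational. We obtain $Q_{j+1}$ by composing $Q_j$ with a Blaschke product and then perturbing, so that many fibres of $Q_j$ are joined into one. This is in the spirit of the method of Anosov--Katok \cite{AK}. The delicate point is to keep the limit real analytic. For this we take the perturbation in the square of the Jacobian ideal, an idea which goes back to Tougeron's implicit function theorem \cite{To}. For a different global pathology of real analytic Levi--flat hypersurfaces, see Forstneri\v c \cite{F}.

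\section{The Setup}\label{sec:setup}

We write $\triangle$ for the unit disk, $\T$ for the unit circle, and $D(a,s)$ for the open disk with center $a$ and radius $s$. Open balls in $\C^2$ are denoted by $\B(a,s)$, and $\B_s:=\B(0,s)$. The constant $-\infty$ is counted as plurisubharmonic. We will often use the following consequence of Brouwer's fixed point theorem: if $h$ is continuous and $|h-\id|\leq t<s$ on $\overline\B(a,s)$, then
\begin{equation}\label{eq:brouwer}
h(\overline\B(a,s))\supset\overline\B(a,s-t).
\end{equation}

A quotient $Q$ of two polynomials without common zeros in $\C^2$ is a holomorphic map $Q\colon\C^2\to\PP^1$, and we set
$$
\Omega^+(Q):=\{|Q|<1\},\qquad S(Q):=\{|Q|=1\},\qquad \Omega^-(Q):=\{|Q|>1\},
$$
the poles being included in $\Omega^-(Q)$.

\begin{df}
Such a quotient $Q$ is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $dQ\neq0$ at every point of $S(Q)$, and
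\item\label{A2} there is a finite set in $\PP^1\setminus\T$ outside of which all fibres of $Q$ are nonempty and irreducible.
\end{enumerate}
\end{df}

A coordinate function is admissible. If $Q$ is admissible, then so is $1/Q$, and $\Omega^-(Q)=\Omega^+(1/Q)$.

\medskip

For $0<\rho<1$ and $N\in\mathbb N$ we consider the Blaschke product
\begin{equation}\label{eq:blaschke}
B(\zeta)=B_{\rho,N}(\zeta):=\zeta\,\frac{\zeta^N+\rho}{1+\rho\zeta^N}.
\end{equation}
It satisfies $B^{-1}(\triangle)=\triangle$, $B^{-1}(\T)=\T$ and $B(1/\zeta)=1/B(\zeta)$. For fixed $\rho$ we have $B(\zeta)\to\rho\zeta$ locally uniformly on $\triangle$ as $N\to\infty$. On the unit circle, $B$ is a covering map with
\begin{equation}\label{eq:expand}
|B'(\zeta)|=1+N\frac{1-\rho^2}{|1+\rho\zeta^N|^2}\geq N\,\frac{1-\rho}{1+\rho}.
\end{equation}

\begin{prop}\label{prop:fibres}
Let $Q$ be admissible. Then $\Omega^+(Q)$ is connected, and every plurisubharmonic function $u\leq0$ on $\Omega^+(Q)$ has the form $u=v\circ Q$, where $v\leq 0$ is subharmonic on $\triangle$.
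\end{prop}

\begin{proof}
A rational function has only finitely many critical values. Hence there is a finite set $Z\subset\triangle$ such that, over $\triangle\setminus Z$, the map $Q$ is a surjective submersion with connected fibres. So $Q^{-1}(\triangle\setminus Z)$ is connected, and it is dense in $\Omega^+(Q)$.

Each of these fibres is a compact Riemann surface with finitely many points removed, so $u$ is constant on it. Thus $u=v\circ Q$ over $\triangle\setminus Z$, and $v$ is subharmonic because $Q$ has local holomorphic sections. Since $v\leq0$, it extends subharmonically across $Z$. The plurisubharmonic functions $u$ and $v\circ Q$ agree almost everywhere, hence everywhere.
\end{proof}

\section{Merging the fibres of a rational function}\label{sec:merge}

The main result of this section is Proposition \ref{prop:step}, the inductive step of our construction. We deduce it from three lemmata, which are proved in Section \ref{sec:lemmata}.

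\subsection{The inductive step}

\begin{prop}\label{prop:step}
Let $Q$ be admissible, $r>1$ and $0<\epsilon<1$. For each choice of sign, let $E^\pm$ be a closed ball and let $L^\pm$ be a compact set, both contained in $\Omega^\pm(Q)\cap\B_r$. Then there are an admissible function $Q'$, a Blaschke product $B$ of the form \eqref{eq:blaschke}, a holomorphic map $\Psi\colon\B_{r+3}\to\C^2$, a number $r'>r+1$, and connected open sets $U^\pm$ with
$$
E^\pm\cup L^\pm\subset U^\pm\Subset\Omega^\pm(Q')\cap\B_{r'},
$$
such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{st:a} On $\B_{r+3}$ we have $|\Psi-\id|<\epsilon$ and $Q'=B\circ Q\circ\Psi$.
\item\label{st:b} If $u\leq0$ is plurisubharmonic on $U^\pm$ and $u\leq-1$ on $E^\pm$, then $u\leq-1+\epsilon$ on $L^\pm$.
\item\label{st:c} For all $x,y\in S(Q')\cap\overline\B_r$ there is a path in $\B_{r'-1}$, along which $Q'$ is constant, from $x$ to a point of $\B(y,\epsilon)$.
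\end{enumerate}
\end{prop}

The function $Q'$ will be taken from the following family. The fibres of $Q$ are pairwise disjoint, so those which are complex lines are all parallel. Fix a unit vector $e\in\C^2$ which is parallel to none of them. Given $B$, write
$$
R:=B\circ Q=P_0/P_1,
$$
where $P_0,P_1$ are polynomials without common zeros in $\C^2$; they are obtained by writing $B$ in homogeneous coordinates. By \ref{A1} and \eqref{eq:expand} we have $S(R)=S(Q)$, and $dR\neq0$ on this set. Put
$$
\theta:=P_1\,\partial_eP_0-P_0\,\partial_eP_1,
$$
where $\partial_e$ is the complex derivative in the direction $e$. For an affine function $\ell(z,w)=a+bz+cw$, which we identify with $(a,b,c)\in\C^3$, define
\begin{equation}\label{eq:family}
Q_\ell:=R+\theta^2\ell=\frac{P_0+\theta^2\ell P_1}{P_1}.
\end{equation}
Here again the numerator and the denominator have no common zeros.

\subsection{Proof of Proposition \ref{prop:step}}

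We choose $\rho$, then $N$, and finally $\ell$. The conditions needed for \ref{st:b} are written out for the sign $+$. We impose the same conditions on $1/Q$, $E^-$ and $L^-$; since $B(1/\zeta)=1/B(\zeta)$, this takes care of the sign $-$.

\medskip

\emph{Step 1: The Blaschke product.} Let $E_0\subset E_1$ be the closed balls concentric with $E^+$ whose radii are $1/2$ and $3/4$ of its radius. Let $L_1\subset\Omega^+(Q)$ be a compact neighborhood of $E^+\cup L^+$. Since $Q$ is an open map, there are $\zeta_0\in\triangle$, $s>0$ and $t<1$ with
$$
\overline D(\zeta_0,2s)\subset Q(E_0)\subset Q(L_1)\subset\overline D(0,t).
$$
Choose $0<\rho<1/8$ so small that
\begin{equation}\label{eq:rho}
\frac{\log(4\rho)}{\log(1/(2\rho s))}<-1+\frac\epsilon2 ;
\end{equation}
the left hand side tends to $-1$ as $\rho\to0$. For all large $N$ we have
$|B(\zeta)-\rho\zeta|<\rho\min\{s,1-t\}$ on $\overline D(0,t)$. By Rouch\'e's theorem and the triangle inequality,
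\begin{equation}\label{eq:images}
R(E_0)\supset\overline D(\rho\zeta_0,\rho s),\qquad R(L_1)\subset D(0,\rho).
\end{equation}

By \ref{A1} and compactness there is a $\delta>0$ such that $Q(\overline\B(y,\epsilon/4))$ contains an arc of $\T$ of length $\delta$ for every $y\in S(Q)\cap\overline\B_{r+1}$. By \eqref{eq:expand}, $B$ maps each such arc onto $\T$ if $N$ is large. We fix $N$ such that \eqref{eq:images} holds and
\begin{equation}\label{eq:onto}
R(\overline\B(y,\epsilon/4))\supset\T\qquad\text{for all } y\in S(Q)\cap\overline\B_{r+1}.
\end{equation}

\medskip

\emph{Step 2: The perturbation.} By Lemma \ref{lem:stable} and Lemma \ref{lem:generic} below, we may choose $\ell$ such that $Q':=Q_\ell$ is admissible and $Q'=R\circ\Psi$ on $\B_{r+3}$, where $\Psi$ is as close to the identity as we please. Using \eqref{eq:brouwer}, we arrange that
$$
|\Psi-\id|<\epsilon/8,\qquad \Psi(E^+\cup L^+)\subset L_1,\qquad \Psi(E_1)\supset E_0 .
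$$
Then \ref{st:a} holds, and \eqref{eq:images} gives
\begin{equation}\label{eq:images2}
Q'(E_1)\supset\overline D(\rho\zeta_0,\rho s),\qquad Q'(E^+\cup L^+)\subset D(0,\rho).
\end{equation}

\medskip

\emph{Step 3: Proof of \ref{st:b}.} Suppose first that $u\leq0$ is plurisubharmonic on all of $\Omega^+(Q')$ and that $u\leq-1$ on $E_1$. Write $u=v\circ Q'$ as in Proposition \ref{prop:fibres}. By \eqref{eq:images2} we have $v\leq-1$ on $\overline D(\rho\zeta_0,\rho s)$, so the maximum principle gives
$$
v(\zeta)\leq\frac{\log(2|\zeta-\rho\zeta_0|)}{\log(1/(2\rho s))}\qquad\text{for }\rho s\leq|\zeta-\rho\zeta_0|\leq\frac12 .
$$
On $D(0,\rho)$ we have $|\zeta-\rho\zeta_0|<2\rho$. Hence \eqref{eq:rho} and \eqref{eq:images2} yield $u\leq-1+\epsilon/2$ on $L^+$. Since $\Omega^+(Q')$ is connected, Lemma \ref{lem:compact} provides a connected open set $U^+\Subset\Omega^+(Q')$ which contains $E^+\cup L^+$ and satisfies \ref{st:b}.

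\medskip

\emph{Step 4: Proof of \ref{st:c}.} Let $x,y\in S(Q')\cap\overline\B_r$. Then $\Psi(y)\in S(Q)\cap\overline\B_{r+1}$, and \eqref{eq:brouwer} gives
$$
\Psi(\overline\B(y,\epsilon/2))\supset\overline\B(y,3\epsilon/8)\supset\overline\B(\Psi(y),\epsilon/4).
$$
By \eqref{eq:onto}, the fibre of $Q'$ through $x$ meets $\overline\B(y,\epsilon/2)$. This fibre is connected by \ref{A2}, so it contains a path from $x$ to $\overline\B(y,\epsilon/2)$. As $Q'$ is a submersion along the path, for every pair $(x',y')$ near $(x,y)$ there is a nearby path in the fibre through $x'$ which joins $x'$ to $\B(y',\epsilon)$. The set of pairs is compact, so all the paths may be chosen in one bounded set. It remains to take $r'>r+1$ so large that $\B_{r'-1}$ contains this set as well as $U^+$ and $U^-$. \qed

\subsection{Lemmata: stability, genericity and compactness}\label{sec:lemmata}

The first lemma says that on a given ball a small perturbation of the form \eqref{eq:family} is a change of coordinates. It is essential that this holds on the entire ball, including the critical points and the poles of $R$, because these come arbitrarily close to $S(Q)$ as $N$ grows. The substitution in the proof is the one used in Tougeron's theorem \cite{To}.

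\begin{lem}\label{lem:stable}
Let $\tau,\eta>0$. For every sufficiently small $\ell\in\C^3$ there is a holomorphic map $\Psi\colon\B_\tau\to\C^2$ with $|\Psi-\id|<\eta$ and $Q_\ell=R\circ\Psi$.
\end{lem}

\begin{proof}
By Taylor's formula there is a polynomial $A$ such that
$$
P_0(x+se)P_1(x)-P_1(x+se)P_0(x)=\theta(x)s+s^2A(x,s)
$$
for $x\in\C^2$ and $s\in\C$. Substituting $s=\theta(x)\xi$, we obtain
\begin{equation}\label{eq:cross}
P_0(x+se)P_1(x)-P_1(x+se)\big(P_0+\theta^2\ell P_1\big)(x)=\theta(x)^2\,G(x,\xi),
\end{equation}
where
$$
G(x,\xi):=\xi+\xi^2A(x,\theta(x)\xi)-\ell(x)P_1(x)P_1(x+\theta(x)\xi e).
$$
Choose $\sigma>0$ such that $\sigma|\theta(x)|<\eta$ and $|\xi A(x,\theta(x)\xi)|\leq1/2$ whenever $|x|\leq\tau$ and $|\xi|\leq\sigma$. If $\ell$ is small, the last term of $G$ has modulus less than $\sigma/2$ on the same set. Then $|G(x,\xi)-\xi|<\sigma$ for $|\xi|=\sigma$. By Rouch\'e's theorem, $G(x,\cdot)$ has exactly one zero $\xi(x)$ in $D(0,\sigma)$, and this zero is simple. So $\xi(x)$ depends holomorphically on $x\in\B_\tau$.

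Set $\Psi(x):=x+\theta(x)\xi(x)e$. By \eqref{eq:cross}, the nonzero vectors $(P_0,P_1)(\Psi(x))$ and $(P_0+\theta^2\ell P_1,P_1)(x)$ are proportional. This means that $R(\Psi(x))=Q_\ell(x)$ in $\PP^1$.
\end{proof}

Globally the perturbation is far from trivial: a general fibre of $R$ has $N+1$ components, whereas a general fibre of $Q_\ell$ has only one. We use two standard facts. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{J}, a general affine hyperplane meets an irreducible, locally closed algebraic surface in $\C^3$ in a nonempty irreducible curve. Further, in an algebraic family of varieties, the parameters for which the fibre is nonempty and irreducible form a constructible set \cite[Th\'eor\`eme 9.7.7]{EGA}.

\begin{lem}\label{lem:generic}
The function $Q_\ell$ is admissible for almost every $\ell\in\C^3$.
\end{lem}

\begin{proof}
We first observe that $\theta$ does not vanish identically on any fibre $Q^{-1}(\mu)$ with $\mu\in\T$. Such a fibre is a smooth connected curve along which $R$ is constant and $dR\neq0$. If $\theta=P_1^2\,\partial_eR$ vanished on it, it would be everywhere tangent to $e$. It would then be a line parallel to $e$, contrary to the choice of $e$. In particular, $V:=\{\theta P_1\neq0\}$ is a nonempty Zariski open subset of $\C^2$.

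\medskip

Consider \ref{A1}. At a point of $S(Q_\ell)\setminus V$ we have $P_1\neq0$ and $\theta=0$. So $Q_\ell=R$ and $dQ_\ell=dR\neq0$ at that point. For fixed $x\in V$, the $1$--jet of $Q_\ell$ at $x$ is an invertible affine function of $\ell$. Therefore
$$
(x,\ell)\mapsto\big(x,Q_\ell(x),dQ_\ell(x)\big)
$$
is a biholomorphism from $V\times\C^3$ onto $V\times\C\times\C^2$. The preimage of $V\times\T\times\{0\}$ is a manifold of real dimension $5$, so its projection to $\C^3$ has measure zero. Every $\ell$ outside this projection satisfies \ref{A1}.

\medskip

Consider \ref{A2}. Let $\Sigma\subset\C^3\times\C$ be the constructible set of pairs $(\ell,\lambda)$ for which $V\cap Q_\ell^{-1}(\lambda)$ is empty or reducible. For fixed $\lambda$, the set $V\cap Q_\ell^{-1}(\lambda)$ is isomorphic to the intersection of the irreducible surface
$$
\left\{(x,y)\in V\times\C\;:\;y=\frac{R(x)-\lambda}{\theta(x)^2}\right\}
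$$
with the hyperplane $y+\ell(x)=0$. By Bertini's theorem, each slice of $\Sigma$ with $\lambda$ fixed has complex dimension at most $2$. Hence $\dim_\C\Sigma\leq3$, and the semialgebraic set $\Sigma\cap(\C^3\times\T)$ has real dimension at most $5$. For almost every $\ell$, the set $\{\lambda:(\ell,\lambda)\in\Sigma\}$ is therefore finite and disjoint from $\T$.

A fibre of $Q_\ell$ may also have a component contained in $\C^2\setminus V$. This happens for only finitely many fibres, since $\C^2\setminus V$ has finitely many irreducible components. It does not happen over $\T$. Indeed, on such a component $\theta$ would vanish and $R$ would be a constant of modulus one. Then $Q$ would also be a constant of modulus one on it. By \ref{A2} for $Q$, the component would be a whole fibre of $Q$ over $\T$, which was excluded above.
\end{proof}

The last lemma allows us to replace an unbounded domain by a bounded piece of it.

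\begin{lem}\label{lem:compact}
Let $\Omega\subset\C^2$ be a domain, let $L,E,E_1\subset\Omega$ be compact sets with $E_1$ contained in the interior of $E$, and let $\epsilon>0$. Assume that every plurisubharmonic function $u\leq0$ on $\Omega$ with $u\leq-1$ on $E_1$ satisfies $u\leq-1+\epsilon/2$ on $L$. Then there is a connected open set $U$ with $E\cup L\subset U\Subset\Omega$ such that every plurisubharmonic function $u\leq0$ on $U$ with $u\leq-1$ on $E$ satisfies $u\leq-1+\epsilon$ on $L$.
\end{lem}

\begin{proof}
Exhaust $\Omega$ by an increasing sequence of connected open sets $U_k\Subset\Omega$ containing $E\cup L$. If the conclusion fails, there are plurisubharmonic functions $u_k\leq0$ on $U_k$ with $u_k\leq-1$ on $E$ and $\sup_Lu_k>-1+\epsilon$. No subsequence tends to $-\infty$ uniformly on $L$. By the compactness theorem for subharmonic functions \cite[Theorem 3.2.12]{H} and a diagonal argument, we may assume that $u_k$ converges in $L^1_{\rm loc}(\Omega)$ to a plurisubharmonic function $u\leq0$. We have $u\leq-1$ almost everywhere in the interior of $E$, hence everywhere in it, and in particular on $E_1$. Hartogs' lemma \cite[Theorem 3.2.13]{H} now gives
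$$
-1+\epsilon\leq\limsup_{k\to\infty}\,\sup_Lu_k\leq\sup_Lu\leq-1+\epsilon/2,
$$
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with $Q_1(z,w):=z$, $r_1:=4$ and $\epsilon_1:=1/8$. Fix closed balls $E^\pm\subset\Omega^\pm(Q_1)\cap\B_{r_1}$, which will remain the same throughout.

Suppose that we have an admissible $Q_j$ and numbers $r_j,\epsilon_j$ such that $E^\pm\subset\Omega^\pm(Q_j)\cap\B_{r_j}$. Set
$$
L_j^\pm:=\left\{x\in\overline\B_{r_j-1}\;:\;\dist\big(x,\C^2\setminus\Omega^\pm(Q_j)\big)\geq1/j\right\}.
$$
Apply Proposition \ref{prop:step} to $Q_j,r_j,\epsilon_j,E^\pm,L_j^\pm$, and denote the objects that it provides by $Q_{j+1}$, $B_j$, $\Psi_j$, $r_{j+1}$ and $U_j^\pm$. Then choose $0<\epsilon_{j+1}\leq\epsilon_j/2$ such that, for both signs,
\begin{equation}\label{eq:margin}
2\epsilon_{j+1}<\dist\big(U_j^\pm,\C^2\setminus\Omega^\pm(Q_{j+1})\big).
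\end{equation}
Since $E^\pm\subset U_j^\pm$, the induction may continue. We have $r_j\to\infty$ and $\sum_{k\geq j}\epsilon_k\leq2\epsilon_j\leq1/4$.

\medskip

\emph{Step 1: The limit hypersurface.} For $k\geq j$ the composition
$$
\Phi_{j,k}:=\Psi_j\circ\Psi_{j+1}\circ\cdots\circ\Psi_k
$$
is defined on $\B_{r_j+2}$, where it satisfies $|\Phi_{j,k}-\id|\leq2\epsilon_j$. By the Cauchy estimates, $\|d\Phi_{j,k}-\id\|\leq2\epsilon_j$ on $\B_{r_j+1}$. Hence on $\B_{r_j}$ we have
$$
|\Phi_{j,k+1}-\Phi_{j,k}|=|\Phi_{j,k}\circ\Psi_{k+1}-\Phi_{j,k}|\leq2\epsilon_{k+1}.
$$
So $\Phi_{j,k}$ converges uniformly on $\B_{r_j}$, as $k\to\infty$, to a holomorphic map $\Phi_j$ with
\begin{equation}\label{eq:phi}
|\Phi_j-\id|\leq2\epsilon_j,\qquad\|d\Phi_j-\id\|\leq1/4 .
\end{equation}
In particular $\Phi_j$ is biholomorphic onto its image. Moreover $\Phi_j=\Psi_j\circ\Phi_{j+1}$ on $\B_{r_j}$. By \ref{st:a}, the holomorphic maps $F_j:=Q_j\circ\Phi_j\colon\B_{r_j}\to\PP^1$ therefore satisfy
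\begin{equation}\label{eq:compatible}
F_{j+1}=B_j\circ F_j\qquad\text{on }\B_{r_j}.
\end{equation}
Since $B_j$ preserves $\triangle$, $\T$ and $\PP^1\setminus\overline\triangle$, there is a partition $\C^2=\Omega^+\cup S\cup\Omega^-$ such that for every $j$
$$
\Omega^+\cap\B_{r_j}=\{|F_j|<1\},\quad S\cap\B_{r_j}=\{|F_j|=1\},\quad\Omega^-\cap\B_{r_j}=\{|F_j|>1\}.
$$
By \ref{A1}, the function $\log|F_j|$ is pluriharmonic with nonvanishing differential near $S\cap\B_{r_j}$. Thus $S$ is a closed, nonsingular, real analytic Levi--flat hypersurface, and it is the boundary of each of the open sets $\Omega^\pm$. These sets are locally pseudoconvex, hence pseudoconvex.

\medskip

\emph{Step 2: The two sides.} By \eqref{eq:margin} and \eqref{eq:phi} we have $\Phi_{j+1}(U_j^\pm)\subset\Omega^\pm(Q_{j+1})$, that is,
\begin{equation}\label{eq:inside}
E^\pm\cup L_j^\pm\subset U_j^\pm\subset\Omega^\pm\qquad\text{for all } j.
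\end{equation}
In particular $\Omega^+$, $\Omega^-$ and $S$ are nonempty.

Let $x\in\Omega^\pm$, and choose $\delta>0$ with $\overline\B(x,2\delta)\subset\Omega^\pm$. For large $j$, \eqref{eq:brouwer} and \eqref{eq:phi} give
$$
\overline\B(x,\delta)\subset\Phi_j(\overline\B(x,2\delta))\subset\Omega^\pm(Q_j).
$$
Hence $x\in L_j^\pm$ for all large $j$. Since the sets $U_j^\pm$ are connected and contain $E^\pm$, it follows from \eqref{eq:inside} that $\Omega^\pm$ is connected. This proves (i).

Now suppose that $u$ is a nonconstant plurisubharmonic function on $\Omega^\pm$ which is bounded above. We may assume that $\sup u=0$. By the maximum principle $\max_{E^\pm}u<0$, so after multiplying by a positive constant we have $u\leq-1$ on $E^\pm$. By \eqref{eq:inside} and \ref{st:b} we get $u\leq-1+\epsilon_j$ on $L_j^\pm$ for every $j$. Letting $j\to\infty$, we find that $u\leq-1$ on all of $\Omega^\pm$. This contradicts $\sup u=0$ and proves (ii).

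\medskip

\emph{Step 3: The leaves.} Let $x,y\in S$. For large $j$, the points $\Phi_{j+1}(x)$ and $\Phi_{j+1}(y)$ belong to $S(Q_{j+1})\cap\overline\B_{r_j}$. By \ref{st:c} there is a path in $\B_{r_{j+1}-1}$, along which $Q_{j+1}$ is constant, from $\Phi_{j+1}(x)$ to $\B(\Phi_{j+1}(y),\epsilon_j)$. By \eqref{eq:brouwer} this path lies in the image of $\Phi_{j+1}$. Its preimage starts at $x$ and lies in a level set of $F_{j+1}$, hence in the leaf through $x$. By \eqref{eq:phi} it ends within distance $\epsilon_j+4\epsilon_{j+1}$ of $y$. So $y$ lies in the closure of the leaf through $x$. This proves (iii), and it also shows that $S$ is connected.
\end{proof}

\begin{rk}
By \eqref{eq:compatible}, the level sets of the maps $F_j$ define a singular holomorphic foliation of all of $\C^2$, which extends the Levi foliation and has a meromorphic first integral on every ball. By (iii), however, no nonconstant continuous function on $S$ is constant along the leaves.
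\end{rk}

\end{document}
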